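\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\repair}{\texttt{repair}}

\title{Two Extra Colors Suffice for Optimal Recoloring\\ of Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online recoloring, the edges of a bipartite graph on $n$ initially 2-colored vertices arrive one at a time, and the coloring must be kept proper. Moving a vertex to one of the two basic colors costs $1$, and moving it to an additional, \emph{special} color costs $D$. Patt-Shamir, Ros\'en and Umboh obtained competitive ratio $O(\log D+\beta^2)$ with $\Delta$ special colors, where $\Delta$ is the maximum degree and $\beta$ is the size of the largest bond.

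We give a deterministic algorithm that uses only two special colors and has ratio $O(\min\{\log n,\log D+\log\beta\})$. This is optimal for every constant number of special colors. For randomized algorithms we determine the ratio for all values of the parameters: with $s\ge1$ special colors it is $\Theta(\min\{\log n,\ \log D+\log\beta,\ D\lceil\log\beta/\log s\rceil\})$, where each logarithm is taken to be at least $1$. A deterministic algorithm with a single special color comes within an additive $O(\log^*\Delta)$ of the optimum.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
A scheduler that learns that two running jobs must not share a machine has to move one of them, and moves are expensive. Azar, Machluf, Patt-Shamir and Touitou~\cite{AMPT} modeled this as online vertex recoloring, with jobs as vertices, machines as colors and conflicts as arriving edges. For two colors they showed that the competitive ratio is $\Theta(\log n)$.

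Patt-Shamir, Ros\'en and Umboh~\cite{PRU} asked what the scheduler gains if it may also use special colors, at price $D$ per move, while the offline optimum keeps to the two basic colors. Their answer depends on the size $\beta$ of the largest bond (minimal edge cut) of the graph. Their main result~\cite[Theorem~2]{PRU} is a deterministic $O(\log D+\beta^2)$-competitive algorithm that uses $\Delta$ special colors, where $\Delta$ is the maximum degree. Two questions remain. What is the right dependence on $\beta$? And how many special colors are needed? The second question is open even for forests, where $\Delta$ can be as large as $n-1$.

\paragraph{Our results.}
Write $\lg x=\max\{1,\log_2x\}$. Throughout, the final graph is bipartite, its bonds have size at most $\beta$, and asymptotic notation hides only absolute constants. Our main result is the following.

\begin{theorem}\label{thm:main}
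There is a deterministic polynomial-time algorithm that uses two special colors of cost at most $D$ and has competitive ratio $O(\min\{\lg n,\ \lg D+\lg\beta\})$. It does not need to know $\beta$.
\end{theorem}

The next theorem shows that this bound is optimal for any constant number of special colors. It settles the randomized problem for every number of colors.

\begin{theorem}\label{thm:rand}
Let $n\ge2$, $D\ge1$, $1\le\beta\le n^2$ and $s\ge1$. The best competitive ratio of a randomized algorithm with $s$ special colors of cost $D$, against an oblivious adversary, is
\[
\Theta\left(\min\left\{\lg n,\ \ \lg D+\lg\beta,\ \ D\left\lceil\frac{\lg\beta}{\lg s}\right\rceil\right\}\right).
\]
\end{theorem}

Since $D\lg\beta\ge(\lg D+\lg\beta)/2$, the third term can be dropped when $s$ is constant. In particular, a randomized algorithm matches Theorem~\ref{thm:main} with one special color. A deterministic algorithm, in contrast, cannot profit from a large palette once $n$ is large.

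\begin{theorem}\label{thm:detlb}
For all $s,D,\beta$ and all sufficiently large $n$, every deterministic algorithm with $s$ special colors of cost $D$ has competitive ratio $\Omega(\lg D+\lg\beta)$.
\end{theorem}

For deterministic algorithms with exactly one special color we fall slightly short of a tight bound.

\begin{theorem}\label{thm:one}
Given $\beta$ and a bound $\Delta$ on the degrees, there is a deterministic algorithm that uses one special color of cost at most $D$ and has competitive ratio $O(\lg D+\lg\beta+\log^*\Delta)$.
\end{theorem}

We do not know whether the term $\log^*\Delta$ is necessary.

\paragraph{Our techniques.}
As in~\cite{PRU}, we run a two-color algorithm and hide from it the edges between components that have already become expensive. The bond size limits the number of hidden edges. If ``expensive'' means a cost of $D\beta^{O(1)}$ rather than $D$, we can afford $\beta^{O(1)}$ special recolorings per hidden edge and lose only an additive $O(\lg\beta)$. This step is easy. The difficulty is to serve the hidden edges with a constant number of colors and an amortized number of recolorings that does not grow with $n$ or $\Delta$.

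We contract the expensive pieces and give each piece one of the six ways to label its two sides with two of three labels. After each edge we make the cheapest change that restores consistency within every block of the contracted graph. To bound the cost, we compare it with a random repair that knows the final graph and dies out geometrically along the block tree. The randomized single-color algorithm instead picks a few pieces at random and forbids the special color in them. Both analyses rest on one fact about bonds of nested blocks (Lemma~\ref{lem:nest}).

\paragraph{Related work.}
The closest work is~\cite{PRU}, and we know of no later improvement of its bounds. It also proves a lower bound of $\Omega(\log D)$ on paths, and a deterministic lower bound of $\Omega(\min\{\log n,D\})$ when bonds are unrestricted. Our lower bounds build on its phase-by-phase merging of components. For $D=1$ it gives a trade-off in which the number of colors grows with $n$; two special colors now give ratio $O(\lg\beta)$. Our two-color subroutine follows the idea of~\cite{AMPT} of keeping each component within a constant factor of its optimal coloring. Capacitated recoloring is studied in~\cite{RW}, and recoloring under both insertions and deletions in~\cite{Barba}.

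Akbari et al.~\cite{Akbari} use a third color as a barrier between 2-colored regions of opposite parity; see also~\cite{Bourreau}. Those papers measure locality rather than the number of recolorings. On the structural side, 2-connected graphs with small bonds have small pathwidth~\cite{BJS}, and Lemma~\ref{lem:nest} is in the spirit of Seymour's observation that contracting a longest circuit of a connected matroid leaves only shorter circuits (see~\cite{DOO}). We also use lowpoints~\cite{Tarjan} and weak reachability~\cite{KY}. Lemma~\ref{lem:order} is related to fractional treedepth-fragility~\cite{DS}, but our random set must be chosen online. The proofs below do not depend on these results.

\paragraph{Paper organization.}
Section~\ref{sec:prel} fixes the model and two basic tools. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:one} treats a single special color and Section~\ref{sec:many} treats many. The lower bounds are in Section~\ref{sec:lb}, and open questions in Section~\ref{sec:conc}.

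\section{Problem Statement and Notation}\label{sec:prel}

\paragraph{Problem statement.}
We are given a set $V$ of $n$ vertices and a coloring $c_0:V\to\{1,2\}$. The edges of a simple bipartite graph $G$ arrive online, and after each arrival the algorithm must hold a proper coloring. Recoloring a vertex costs $1$ if the new color is \emph{basic} (that is, $1$ or $2$), and between $1$ and $D$ if it is one of the $s$ \emph{special} colors. In lower bounds, special colors cost exactly $D$. Let $\OPT$ be the least number of vertices on which a proper basic coloring of $G$ differs from $c_0$. An algorithm is $\rho$-competitive if its expected cost is at most $\rho\cdot\OPT$ on every instance.

\paragraph{Additional notation.}
A connected subgraph $C$ has two \emph{sides} and two proper basic colorings. The \emph{distance} of a coloring of $C$ is the number of vertices on which it differs from $c_0$, and $\opt(C)$ is the smaller distance of these two colorings. If $C$ contains disjoint connected subgraphs $A$ and $B$, then $\opt(C)\ge\opt(A)+\opt(B)$. Fix an optimal solution and let $W$ be the set of vertices it recolors. Then $|W|=\OPT\le n/2$ and $\opt(C)\le|C\cap W|$. A \emph{merge} is the arrival of an edge that joins two components.

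\paragraph{Graph bond.}
A \emph{split} of a connected multigraph is a partition of its nodes into two nonempty connected sets. The edges between the two sets form a \emph{bond}. Any two disjoint connected sets in a component can be extended to a split of that component. Hence taking subgraphs and contracting connected sets preserves the bound $\beta$ on bonds. Deleting an edge of a spanning tree defines a split, so a loopless multigraph with $N$ nodes and bonds of size at most $\beta$ has at most $\beta N$ edges, a bound also used in~\cite{PRU}.

A multigraph is \emph{nonseparable} if it is connected, has at least two nodes, and has no cut node. A \emph{block} is a maximal nonseparable subgraph. If $B$ is nonseparable, then $(\{v\},B-v)$ is a split for every node $v$, so all degrees in $B$ are at most $\beta$.

\paragraph{A two-color subroutine.}
The \emph{lazy rule} colors a growing connected set $X_1\subset X_2\subset\dots\subset X_m$ with basic colors. It colors $X_1$ optimally. When the set grows to $X_i$, it extends the current coloring if the extension has distance at most $3\,\opt(X_i)$. Otherwise it \emph{switches} to the other proper coloring, which is then optimal.

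\begin{lemma}\label{lem:lazy}
If every vertex has its initial color when it joins, the lazy rule costs at most $15\,\opt(X_m)$.
\end{lemma}
\begin{proof}
Let $o_1,o_2,\dots$ be the values of $\opt$ at the switches. The coloring abandoned at switch $i$ has distance more than $3o_i$, and its extension is optimal at switch $i+1$. So $o_{i+1}>3o_i$. The switches cut the run into periods, and we may assume that all vertices return to $c_0$ between periods. A period then costs at most twice its final distance. The total is at most $6\sum_io_i+6\,\opt(X_m)\le15\,\opt(X_m)$.
\end{proof}

Algorithm $\cL$ keeps every component of its input graph properly colored. At a merge of $A$ and $B$ with $\opt(A)\le\opt(B)$, it returns $A$ to $c_0$ and lets $A$ join $B$ under the lazy rule. Call $\opt(A)$ the \emph{value} of the merge.

\begin{lemma}\label{lem:L}
On any subgraph of $G$, Algorithm $\cL$ costs at most $15\,\OPT$ plus $18$ times the total value of the merges. For every $\tau\ge1$, the merges of value less than $\tau$ have total value at most $\OPT\cdot\log_2(2\tau)$.
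\end{lemma}
\begin{proof}
Each run of the lazy rule ends either in a final component or in the part $A$ of a merge, and returning $A$ to $c_0$ costs at most $3\,\opt(A)$. So the first claim follows from Lemma~\ref{lem:lazy}.

For the second, let $g(x)=x\log_2\min\{x,2\tau\}$, with $g(0)=0$. This function is nondecreasing on the integers. For integers $0\le a\le b$ we have $g(a+b)\ge g(a)+g(b)$, and $g(a+b)\ge g(a)+g(b)+a$ if $a<\tau$. Thus $\sum_Cg(\opt(C))$, taken over the components, never decreases, and it grows by at least the value of each merge in question. It starts at $0$ and ends at most at $\OPT\cdot\log_2(2\tau)$.
\end{proof}

Taking $\tau=n$ recovers the $O(\lg n)$ ratio of~\cite{AMPT}.

\paragraph{Clusters.}
Fix thresholds $1\le\tau_1<\dots<\tau_k$. The \emph{rank} of a component $C$ is the number of thresholds that are at most $\opt(C)$. Each component of rank $r\ge1$ is partitioned into \emph{$r$-clusters}. Suppose an edge merges $A$ and $B$, where the rank of $A$ is at most that of $B$.
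\begin{enumerate}
\item[(i)] If $A\cup B$ has higher rank than $B$, it becomes one new cluster.
\item[(ii)] Otherwise, if $A$ has lower rank than $B$, all of $A$ joins the cluster that contains the edge's endpoint in $B$.
\item[(iii)] Otherwise the clusters do not change.
\end{enumerate}
In (i) and (ii), the clusters of lower rank inside $A\cup B$ are dissolved. An edge is \emph{crossing} if it joins two different clusters, and its endpoints are then \emph{ports}. An edge that is not crossing on arrival never becomes crossing.

\begin{lemma}\label{lem:ports}
For each $r$, the $r$-clusters ever created are connected and pairwise disjoint. There are at most $\OPT/\tau_r$ of them, and they have at most $2\beta\,\OPT/\tau_r$ ports in total.
\end{lemma}
\begin{proof}
Clusters are connected by construction. Ranks never decrease, so a vertex belongs to at most one $r$-cluster during the run. Each $r$-cluster has at least $\tau_r$ vertices in $W$. Contracting the $r$-clusters and deleting all other vertices leaves at most $\beta$ edges per cluster.
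\end{proof}

The \emph{cluster graph} $Q$ is the multigraph whose nodes are the $k$-clusters and whose edges are the crossing edges between them. It changes only by insertions of isolated nodes and of edges, and its bonds have size at most $\beta$.

\section{Non-Uniform Cost}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. We first describe an algorithm $\cE(\tau)$ that uses a single threshold $\tau_1=\tau$. The threshold is chosen at the end.

\subsection{Algorithm $\cE$: Specification}

\begin{definition}
A \textbf{pattern} for a cluster assigns two distinct labels from $\{1,2,3\}$ to its two sides. Two patterns for clusters in the same component are \textbf{compatible} if no label is assigned to both sides of the component.
\end{definition}

Fix a bipartition of the final graph, and write a pattern as the pair (left label, right label). Two patterns are compatible exactly when they are equal or consecutive in the cyclic order
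\[
(1,2),\ (1,3),\ (2,3),\ (2,1),\ (3,1),\ (3,2).
\]
In the analysis we therefore identify patterns with $\mathbb Z_6$. The algorithm only compares clusters within a component, so it does not need the final bipartition.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{\small
\textbf{Algorithm $\cE(\tau)$}

\smallskip
\textbf{State:} the clusters; a \emph{base coloring}, maintained by $\cL$; a pattern for each cluster, arbitrary when the cluster is created.

\smallskip
\textbf{Action:} when an edge $e$ arrives, update the clusters. If $e$ is crossing, invoke $\repair$. Otherwise send $e$ to $\cL$.

\smallskip
\textbf{Output:} a port whose side has label $2$ or $3$ in the pattern of its cluster gets the first or the second special color, respectively. Every other vertex gets its base color.

\smallskip
\textbf{Procedure $\repair$:} change the patterns so that any two clusters in a common block of $Q$ are compatible. Changing a cluster has \emph{price} equal to its number of ports. Choose a change of least total price.
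}}
\medskip

Pairwise compatible patterns lie within two consecutive positions of the cycle. So $\repair$ chooses one of six such pairs for each block, and it can be implemented by dynamic programming on the block tree.

\subsection{Analysis}

\begin{lemma}
The coloring of $\cE(\tau)$ is always proper.
\end{lemma}
\begin{proof}
The ends of a crossing edge are ports of compatible clusters. They have different labels, and hence different colors. Now consider a non-crossing edge. If both ends are basic, they have their base colors, which differ. If both are special, they lie on opposite sides of one cluster and have different labels.
\end{proof}

To bound the price of $\repair$ we need some facts about bonds. For a nonseparable subgraph $B$ of $Q$ and a node $a\in B$, let $\lambda(B,a)$ be the largest integer such that, for every other node $b\in B$, some split of $B$ separating $a$ from $b$ is crossed by at least that many edges. Clearly $1\le\lambda(B,a)\le\beta$.

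\begin{lemma}\label{lem:nest}
Let $B'\subset B$ be nonseparable, and let $u$ be a node of $B$ outside $B'$. Suppose that a path $P$ in $B$ from $u$ to $a\in B'$ meets $B'$ only in $a$. Then $\lambda(B,u)>\lambda(B',a)$.
\end{lemma}
\begin{proof}
By Menger's theorem, there are two paths in $B$ from $u$ to $B'$ that share only $u$ and meet $B'$ only in their ends. We may assume that one ends in $a$: otherwise, follow $P$ from $a$ until it first meets one of the two paths, and reroute that path. Let $b$ be the end of the other path.

Take a split of $B'$ that separates $a$ from $b$ and is crossed by at least $\lambda(B',a)$ edges. Add each path, without $u$, to the part containing its end. Extend the result to a split of the connected graph $B-u$. Both parts contain a neighbor of $u$. Given any node $v\ne u$, add $u$ to the part not containing $v$. This is a split of $B$ that separates $u$ from $v$ and has at least one more crossing edge.
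\end{proof}

Let $T$ be the spanning forest of the final $Q$ formed by the edges that were merges on arrival. Root each of its trees arbitrarily, and let $T_v$ be the subtree at $v$. At most $\beta$ edges leave $T_v$. At any time, each block of $Q$ is spanned by a subtree of $T$, whose highest node we call the \emph{top} of the block. A node is a non-top node only in the block containing its parent edge.

\begin{corollary}\label{cor:tops}
An increasing sequence of nonseparable subgraphs of $Q$, each spanned by a subtree of $T$, has at most $\beta$ distinct tops.
\end{corollary}
\begin{proof}
When the top moves from $a$ up to $u$, apply Lemma~\ref{lem:nest} to the tree path from $u$ to $a$.
\end{proof}

The \emph{apex} of an edge is the lowest common ancestor of its ends. For a non-root node $v$, let $\low(v)$ be the highest apex of an edge of the final $Q$ that has an end in $T_v$. For each node with children, choose a child whose $\low$ is highest, and call the edge to this child \emph{heavy}. The other edges of $T$ are \emph{light}.

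\begin{lemma}\label{lem:light}
An ascending path of $T$ that lies in one block of the final $Q$ has at most $\beta(\beta+1)$ light edges.
\end{lemma}
\begin{proof}
Let the light edges be $c_1v_1,\dots,c_\ell v_\ell$ from bottom to top, where $v_i$ is the parent of $c_i$.

We first claim that no edge joins $T_{c_i}$ to a node outside $T_{v_{i+\beta}}$. Otherwise $\low(c_j)$ is strictly above $v_{i+\beta}$ for all $i\le j\le i+\beta$, and the same holds for the heavy child of each such $v_j$. The subtrees of these heavy children are disjoint, and each sends an edge out of $T_{v_{i+\beta}}$. This gives a bond of more than $\beta$ edges, proving the claim.

Suppose that $\ell>\beta(\beta+1)$. For $0\le j\le\beta$, let $S_j$ be the subtree at $v_{1+j(\beta+1)}$, and let $B_j$ be the block of $Q[S_j]$ containing $c_1v_1$. By the claim, every edge with an end in $S_j$ lies in $Q[S_{j+1}]$.

Let $z$ be the top of $B_{j+1}$, and suppose that $z\in S_j$. Then $z$ separates $c_1$ from the parent $z'$ of $z$ in $Q[S_{j+1}]$. But $zz'$ is an edge of the given path, so $c_1$ and $z'$ lie in one block of $Q$, and some path joins them and avoids $z$. Stop this path at its first node outside $T_z$. So far it lies in $S_{j+1}$, and it can be continued to $z'$ in the tree $S_{j+1}\setminus T_z$. This is a contradiction, so $z\notin S_j$.

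Thus $B_0\subseteq\dots\subseteq B_\beta$ have distinct tops, contradicting Corollary~\ref{cor:tops}.
\end{proof}

We can now prove the central estimate. It holds for any thresholds.

\begin{lemma}\label{lem:repair}
The total price of all calls to $\repair$ is $O(\beta^8)$ times the final number of ports of $k$-clusters.
\end{lemma}
\begin{proof}
For each call we construct a random feasible change, starting from whatever patterns $\theta$ the algorithm holds. We show that for each node $x$ of $Q$, the probabilities that $x$ is changed sum to $O(\beta^8)$ over all calls. Since $\repair$ chooses a cheapest change and the number of ports of a cluster never decreases, this proves the lemma.

\emph{Signatures.}
The \emph{signature} of a block consists of its top and the degree of the top in the block. A tree edge is \emph{renewed} when it arrives and whenever the signature of its block changes. The block of a tree edge only grows. It has at most $\beta$ tops over time, and for each top the degree only increases and is at most $\beta$. So a tree edge is renewed at most $\beta^2$ times.

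Let $\up(f)$ be the set of parent edges of all the tops that the block of $f$ ever has. Then $|\up(f)|\le\beta$.

\emph{The random change.}
Let $B^*$ be the block containing the new edge, and let $u$ be its top. All other blocks existed before this call. At most one old block inside $B^*$ has the same signature as $B^*$. Call it $B^0$, or put $B^0=\{u\}$ if there is none.

We say that $B^*$ and the nodes of $B^*\setminus B^0$ have \emph{generation} $0$. The parent edge of each such node is renewed in this call. If the top of a block has generation $i-1$, then the block and its other nodes have generation $i$.

The new patterns $\theta'$ are defined by increasing generation. Nodes without a generation keep their patterns, and nodes of generation $0$ get $\theta(u)$. Consider a block $B$ of positive generation, with top $y$. If $\theta'(y)=\theta(y)$, leave $B$ unchanged. Otherwise give all nodes of $B-y$ the pattern $\theta'(y)+\delta_B$, where $\delta_B\in\{-1,0,1\}$. For any choice of these offsets, the nodes of each block are pairwise compatible.

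In generations $4$ and higher, the offsets are independent and uniform. In generations $1$ to $3$ they are $0$, with the following exception. Suppose that the path of heavy edges descending from a node $y$ of generation $0$ starts in a block of generation $1$ and reaches a block of generation $3$. Let $z$ be its last node in that block. Choose the offsets of the three blocks on this path so that their sum is $\theta(z)-\theta'(y)$ in $\mathbb Z_6$. Then $z$ keeps its pattern. Different nodes $y$ involve different blocks, so these choices do not conflict.

\emph{Witnesses.}
Suppose that $x$ has generation $j$ and is changed with positive probability. If $j\le3$, let the \emph{witness} of $x$ be its parent edge. If $j\ge4$, consider the tree path down to $x$ from its nearest ancestor of generation $0$. This path has a light edge in a block of generation at most $4$. Indeed, otherwise it would enter its block of generation $4$ at the node $z$ above, and $x$ would be unchanged. Let such a light edge be the witness.

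In both cases the witness $f$ lies in a block of some generation $i\le4$. Hence an edge of $\up^i(f)$ is renewed in this call. So a fixed edge is the witness of $x$ in at most $(1+\beta+\dots+\beta^4)\beta^2\le5\beta^6$ calls.

\emph{Decay.}
Let $y_i$ be the top of the block of generation $i+1$ on the path to $x$, and let $y_j=x$. Let $3\le i\le j-3$, and condition on the offsets up to generation $i$. With probability at least $1/27$, the next three offsets on the path sum to $\theta(y_{i+3})-\theta'(y_i)$, in which case $x$ is unchanged. So $x$ is changed with probability at most $(26/27)^{\lfloor j/3\rfloor-1}$.

Number the blocks of the final $Q$ along the path from $x$ to the root by $m=1,2,\dots$. By Lemma~\ref{lem:light}, each contains $O(\beta^2)$ possible witnesses of $x$. Every current block lies in one final block, so a witness in block $m$ forces $j\ge m-1$. The sum of the probabilities is therefore at most
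\[
\sum_{m\ge1}O(\beta^2)\cdot5\beta^6\cdot(26/27)^{\lfloor(m-1)/3\rfloor-1}=O(\beta^8).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every merge seen by $\cL$ involves a component of rank $0$, so its value is less than $\tau$. By Lemma~\ref{lem:L}, changes of base colors cost $O(\lg\tau)\,\OPT$. Any other recoloring costs at most $D$, and occurs when a vertex becomes a port or when the pattern of a port changes. By Lemmas~\ref{lem:ports} and~\ref{lem:repair}, these recolorings cost $O(D\beta^9\,\OPT/\tau)$. If $\tau\ge n$ there are no clusters at all. Hence there is an absolute constant $K$ such that $\cE(\tau)$ costs at most $K\lg\tau\cdot\OPT$ whenever $\tau\ge\min\{n,D\beta^9\}$. The same bound holds for every prefix of the input.

We remove the need to know $\beta$ by doubling. Simulate $\cE_i=\cE(2^{2^i})$ for $i=0,1,\dots$, up to the first threshold that is at least $n$. Call $\cE_i$ \emph{good} as long as, on every prefix so far, it has paid at most $K2^i$ times the optimum of that prefix. Always output the coloring of the good algorithm with the least index.

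This index never decreases, and it never exceeds some $i^*$ with $2^{i^*}=O(\min\{\lg n,\lg D+\lg\beta\})$. Move from one algorithm to the next by way of $c_0$. Entering and following $\cE_i$ then costs at most what $\cE_i$ paid while it was good, and so does leaving it. The total is at most $\sum_{i\le i^*}2K2^i\,\OPT=O(2^{i^*})\,\OPT$.
\end{proof}

\section{A Single Special Color}\label{sec:one}

Both algorithms in this section use the same simple device. If we \emph{mark} one side of a connected subgraph and give the special color to the ports on that side, then the special vertices of the subgraph are independent, and each of its crossing edges has exactly one special end. When two marked subgraphs merge, one of them may have to change its marked side. The task is to keep such changes rare.

\subsection{A Randomized Algorithm}

Use the single threshold $\tau=D\beta^9$. When a cluster is created, \emph{pin} it independently with probability $\varepsilon=1/(32\beta^2)$. Let $H_1$ be the subgraph of $Q$ formed by the edges with a pinned end, and let $H_2$ be the subgraph induced by the unpinned clusters.

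The base coloring is maintained by $\cL$, which receives the non-crossing edges and the edges of $H_1$. Each component of $H_2$ represents a connected subgraph of $G$, and has a marked side. Its ports on that side are special, and all other vertices have their base colors. If two components of $H_2$ merge and their marks disagree, the one with fewer ports changes its mark.

The coloring is proper. An edge of $H_2$ has exactly one special end. An edge of $H_1$ has at most one, because pinned clusters have no special vertices, and a non-crossing edge has at most one as well. Edges of the last two kinds are properly colored by $\cL$.

Given a linear order of the nodes of the final $Q$ and a subgraph $H$, let $r_H(x)$ be the number of nodes $a\ne x$ that are joined to $x$ by a path in $H$ on which $a$ is the least node. For any nonnegative node weights $w$,
\begin{equation}\label{eq:merge}
\sum_{\text{merges $(A,B)$ of }H}\min\{w(A),w(B)\}\ \le\ \sum_xw(x)\,r_H(x).
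\end{equation}
To see this, charge each merge to the part that does not contain the least node of $A\cup B$. Each time $x$ is charged, its component acquires a new least node, and that node is counted by $r_H(x)$.

\begin{lemma}\label{lem:order}
There is an order, depending only on the input, such that $\E\,r_{H_1}(x)\le1$ and $\E\,r_{H_2}(x)=O(\beta^6)$ for every node $x$.
\end{lemma}
\begin{proof}
All blocks here refer to the final $Q$, rooted as in Section~\ref{sec:main}.

\emph{Grades within a block.}
For a block $B$, let $\cB_0=\{B\}$, and let the \emph{pivot} of $B$ be its top. For each $B'\in\cB_i$ with pivot $u$, put the blocks of $B'-u$ into $\cB_{i+1}$. As the pivot of such a block, take the first of its nodes on some path from $u$ in $B'$. By Lemma~\ref{lem:nest}, $\lambda$ decreases at each step, so $\cB_\beta$ is empty.

The member $B'\in\cB_i$ offers grade $2i$ to its pivot $u$. It offers grade $2i+1$ to the cut nodes of $B'-u$, or to the only node of $B'-u$ if there is just one. The \emph{grade} of a node in $B$ is the least grade offered to it. Every node gets a grade below $2\beta$. By induction on $i$, a node of grade at least $2i$ lies in exactly one member of $\cB_i$, and a path of such nodes stays within that member.

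Fix $y\in B$. Say that $a$ is \emph{visible} from $y$ if some path of unpinned nodes in $B$ joins $y$ to $a$ and has no node of smaller grade than $a$. A visible node of grade $2i$ or $2i+1$ received its grade from the unique member $B'\in\cB_i$ containing $y$. So there is at most one visible node of grade $2i$, namely the pivot $u$ of $B'$.

Now consider grade $2i+1$. If $B'-u$ has no cut node, there is at most one candidate. Otherwise, since $B'$ is nonseparable, each leaf block of $B'-u$ contains a neighbor of $u$ that is not a cut node. So the block tree of $B'-u$ has at most $\beta$ leaves, and it is covered by at most $\beta$ paths starting at the position of $y$. The $j$th cut node on such a path is visible only if the first $j$ are unpinned, which has probability $(1-\varepsilon)^j$. Summing over the paths and over $i$, the expected number of nodes visible from $y$ is at most $\beta(1+\beta/\varepsilon)$.

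\emph{The order.}
Give the roots depth $0$, and give the non-top nodes of a block depth one more than its top. Order the nodes by depth. Break ties by the grade in the block of the parent edge, and then arbitrarily.

Let $B_1,B_2,\dots$ be the blocks on the tree path from $x$ to the root. A path from $x$ that ends in its least node uses only these blocks. Indeed, it could enter another block only through the top of that block, and it would then stay strictly deeper than that top.

\emph{The bound for $H_1$.}
Degrees in $B_1\cup B_2\cup\cdots$ are at most $2\beta$, so at most $(2\beta)^j$ paths of length $j$ in this union start at $x$. Each has $\lceil j/2\rceil$ disjoint edges, and so lies in $H_1$ with probability at most $(2\varepsilon)^{j/2}=(4\beta)^{-j}$. Thus $\E\,r_{H_1}(x)\le\sum_{j\ge1}2^{-j}=1$.

\emph{The bound for $H_2$.}
A node counted by $r_{H_2}(x)$ is the root or a non-top node of some $B_m$. In the latter case it is visible in $B_m$ from the top of $B_{m-1}$, or from $x$ if $m=1$. Moreover, the tops of $B_1,\dots,B_{m-2}$ are unpinned, and these nodes lie outside $B_m$. By independence,
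\[
\E\,r_{H_2}(x)\le1+(1+1/\varepsilon)\,\beta\,(1+\beta/\varepsilon)=O(\beta^6).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:randone}
The algorithm is $O(\lg D+\lg\beta)$-competitive.
\end{lemma}
\begin{proof}
A merge that $\cL$ sees through a non-crossing edge has value less than $\tau$. Its other merges are the merges of $H_1$. Apply \eqref{eq:merge} to $H_1$, where the weight of a cluster is its final number of vertices in $W$. By Lemma~\ref{lem:order}, these merges have expected total value at most $\OPT$. So by Lemma~\ref{lem:L}, the base coloring has expected cost $O(\lg\tau)\,\OPT$.

Next apply \eqref{eq:merge} to $H_2$, where the weight of a cluster is its final number of ports. New ports and changes of marks have expected cost at most $D\cdot O(\beta^6)\cdot2\beta\,\OPT/\tau=O(\OPT)$.
\end{proof}

\subsection{A Deterministic Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
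Let $\tau_1=256D^2\beta^9$ and $\tau_{r+1}=2^{\lceil\sqrt{\tau_r}\rceil}$. Let $k$ be the first index with $\tau_k\ge D\beta^9\Delta^4$. Since $\tau_{r+2}\ge2^{\tau_r}$, we have $k=O(1+\log^*\Delta)$.

\emph{Base colors.}
Components of rank $0$ are colored by $\cL$, and each cluster is colored by the lazy rule. Vertices return to $c_0$ before they enter a cluster. By Lemmas~\ref{lem:lazy}, \ref{lem:L} and~\ref{lem:ports}, this costs $O(\lg\tau_1)\,\OPT$ for rank $0$ and at most $18\,\OPT$ for each higher rank. Vertices have their base colors except as specified below.

\emph{Ranks $1\le r<k$.}
Each component has a marked side, and its ports on that side are special. In a merge of type (iii), the component with fewer clusters changes its mark if necessary. A component of rank $r$ has fewer than $\tau_{r+1}$ clusters. So a port sees at most $\log_2\tau_{r+1}=O(\sqrt{\tau_r})$ changes of mark at this rank. By Lemma~\ref{lem:ports}, the cost is $O(D\beta\,\OPT/\sqrt{\tau_r})=O(\OPT)$.

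\emph{Rank $k$.}
Maintain patterns by $\repair$, and read the labels as colors, with $3$ being the special color. For each cluster $X$ fix a side $S_X$. Let $\pi$ be the pattern that gives $S_X$ color $3$ and the other side color $1$. For each pattern $\theta$, fix a sequence $\theta=\theta_0,\theta_1,\theta_2,\theta_3=\pi$ in which consecutive patterns are compatible.

Let $\theta$ be the current pattern of $X$, and let $d(v)$ be the graph distance in $X$ from $v$ to the nearest port. If $d(v)\le3$, then $v$ takes its color from $\theta_{d(v)}$. If $d(v)=4$ and $v\in S_X$, then $v$ is special.

Crossing edges, and edges whose ends both have $d\le3$, are proper by compatibility. On any other edge, both ends have $d\ge3$. If the end in $S_X$ has $d\le4$, it is special and the other end is not. Otherwise both ends have their base colors. So the coloring is proper.

There are at most $5\Delta^4$ vertices with $d\le4$ per port. Apart from changes of base color, such a vertex is recolored only when it enters this set, when $d$ decreases, or when the pattern of its cluster changes. By Lemmas~\ref{lem:ports} and~\ref{lem:repair}, the cost is $O(D\Delta^4\beta^9\,\OPT/\tau_k)=O(\OPT)$.

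Summing over the ranks gives $O(\lg\tau_1+k)\,\OPT$.
\end{proof}

\section{Uniform Cost and Many Colors}\label{sec:many}

We now give the algorithm behind the third term of Theorem~\ref{thm:rand}. It simply minimizes the number of recolorings, as if all colors had the same cost.

\begin{lemma}\label{lem:many}
With $s\ge8$ special colors, there is a randomized algorithm that makes $O(\lceil\lg\beta/\lg s\rceil)\,\OPT$ recolorings in expectation.
\end{lemma}
\begin{proof}
We start with the vertex-cover idea of~\cite{PRU}. Greedily maintain a maximal matching among the edges that are monochromatic under $c_0$, and let $U$ be the set of matched vertices. Each such edge has an end in $W$, so $|U|\le2\,\OPT$. Vertices outside $U$ keep their initial colors. It remains to color $G[U]$ with special colors. When a vertex enters $U$, we insert it and then its edges one at a time.

Let $q=\lfloor s^{1/3}\rfloor\ge2$. Form clusters in $G[U]$ as before, but define ranks by the number of vertices instead of $\opt$. Use the thresholds $\tau_r=q^{r-1}$, up to the first $k$ with $\tau_k\ge\beta^9$. Thus $k=O(\lceil\lg\beta/\lg s\rceil)$, and each new vertex is a $1$-cluster. Lemma~\ref{lem:ports} holds with $|U|$ in place of $\OPT$.

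Each cluster assigns two distinct special colors to its sides, and vertices that join it adopt these colors. This takes at most $|U|$ recolorings per rank.

At a rank $r<k$, a new cluster picks its two colors uniformly at random. In a merge of type (iii), if some color is assigned in both components, we recolor their whole union properly with one fresh random pair. So no color is ever assigned to both sides of a component.

Each of the two merging components has fewer than $q$ clusters. Their color sets are independent, and their distributions are invariant under permutations of the colors. They therefore intersect with probability at most $(2q)^2/s\le4/q$. The union has fewer than $q\tau_r$ vertices, so the merge causes at most $4\tau_r$ recolorings in expectation. There are at most $|U|/\tau_r$ such merges.

At rank $k$, all clusters use one fixed pair of special colors as their base colors. Ports are handled by $\repair$ with two further special colors, exactly as in Algorithm $\cE$. By Lemma~\ref{lem:repair}, this takes $O(\beta^9|U|/\tau_k)=O(|U|)$ recolorings. The total over all ranks is $O(k|U|)$.
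\end{proof}

\section{Lower Bounds}\label{sec:lb}

For the randomized bounds we use Yao's principle. We fix a deterministic algorithm and give a random input that touches only $m$ vertices, so that $\OPT\le m/2$. A single monochromatic edge shows that every ratio is at least $1$, so we may assume below that $L\ge2$.

\subsection{Acyclic Graphs}

The following bound is essentially~\cite[Theorem~3]{PRU}. We include a short proof that covers all $n$.

\begin{lemma}\label{lem:paths}
On forests, every randomized algorithm has ratio $\Omega(\min\{\lg n,\lg D\})$, for any $s$.
\end{lemma}
\begin{proof}
Let $m=2^L$ be the largest power of two not exceeding $\min\{n,\sqrt D\}$. Start with a perfect matching on $m$ vertices. For $j=1,\dots,L-1$, pair up the current paths, which have $2^j$ vertices each. In each pair, join a fixed end of one path to a random end of the other.

If the algorithm uses a special color with probability at least $1/2$, its expected cost is at least $D/2\ge mL/2$. Otherwise, before each join, it has used no special color with probability at least $1/2$. In that event the new edge is monochromatic with probability $1/2$, and then costs at least $\min\{2^j,D\}=2^j$. So each value of $j$ contributes at least $m/8$ in expectation.
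\end{proof}

\subsection{Graphs with Large Bonds}

In this subsection, $m=2^L$ is the largest power of two not exceeding $\sqrt\beta$. All components have at most $m$ vertices, so all bonds have size at most $\beta$.

\begin{lemma}\label{lem:dense}
If $\beta\le n^2$, every randomized algorithm with $s$ special colors has competitive ratio $\Omega(\min\{\lg\beta,\ D\lceil\lg\beta/\lg s\rceil\})$.
\end{lemma}
\begin{proof}
Phase $1$ inserts a perfect matching on $m$ vertices. After phase $j$, every component is a balanced complete bipartite graph on $2^j$ vertices. Phase $j+1$ pairs up the components in a fixed way. For each pair it chooses, independently, a uniformly random side of each component. It takes the union of these two sides as the left side of the new component, and inserts all missing edges. Note that after a phase, no color appears on both sides of a component.

Let $\sigma_j$ be the expected number of special vertices after phase $j$. Let $\kappa_j$ be the expected number of recolorings in phase $j$, and let $\nu_j$ be the expected number of those that assign a special color. Put $\sigma_j=\nu_j=0$ for $j\le0$, and let $\kappa=\sum_j\kappa_j$ and $\nu=\sum_j\nu_j$. We prove two inequalities.

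\emph{Few special vertices force many recolorings.}
Consider two paired components after phase $j$, with $t$ special vertices in total. If $t<2^{j-1}$, all four sides contain basic vertices. So each component has at least $2^{j-1}-t$ vertices of color $1$, all on one side. With probability $1/2$, these two sets become completely joined, and then one of them must be entirely recolored. Summing over the $m/2^{j+1}$ pairs gives
\begin{equation}\label{eq:one}
\kappa_{j+1}\ge\tfrac12\left(\tfrac m4-\sigma_j\right)\qquad(1\le j<L).
\end{equation}

\emph{Special colors do not last.}
Let $h=\lceil\log_2(256s)\rceil$. We claim that
\begin{equation}\label{eq:two}
\sigma_j\le\tfrac12\sigma_{j-h}+\tfrac m{32}+\sum_{i=j-h+1}^j\nu_i\qquad(1\le j\le L).
\end{equation}
This is clear for $j\le h$. For $j>h$, condition on the first $j-h$ phases. A component $C$ after phase $j$ consists of $2^h$ components from phase $j-h$, whose orientations in $C$ are independent and uniform.

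Let $a_{\gamma,i}\le2^{j-h}$ be the number of vertices of special color $\gamma$ in the $i$th of them after phase $j-h$. After phase $j$, color $\gamma$ appears on at most one side of $C$. So the number of vertices of $C$ that have color $\gamma$ at both times is at most
\[
\tfrac12\sum_ia_{\gamma,i}+\tfrac12\Bigl|\sum_i\xi_{\gamma,i}\,a_{\gamma,i}\Bigr|,
\]
where, for each $\gamma$, the $\xi_{\gamma,i}$ are independent uniform signs. By the Cauchy--Schwarz inequality,
\[
\sum_\gamma\E\Bigl|\sum_i\xi_{\gamma,i}\,a_{\gamma,i}\Bigr|
\le\sum_\gamma\Bigl(2^{j-h}\sum_ia_{\gamma,i}\Bigr)^{1/2}
\le\sqrt{s\,2^{j-h}|C|}\le\frac{|C|}{16}.
\]
Every other vertex that is special after phase $j$ received its color during the last $h$ phases. Summing over $C$ proves \eqref{eq:two}.

\emph{Conclusion.}
Let $h'=\min\{h,L\}$. Summing \eqref{eq:two} over $1\le j<L$ gives $\sum_{j<L}\sigma_j\le(L-1)m/16+2h'\nu$. Then \eqref{eq:one} gives
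\[
\kappa+h'\nu\ge\tfrac3{32}(L-1)m.
\]
The expected cost is at least $\max\{\kappa,D\nu\}$, which is $\Omega(m\min\{L,DL/h'\})$. Finally, $L=\Theta(\lg\beta)$ and $L/h'=\Theta(\lceil\lg\beta/\lg s\rceil)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
The three upper bounds are given by Algorithm $\cL$, Lemma~\ref{lem:randone} and Lemma~\ref{lem:many}. For $s<8$, the third follows from the second. For the lower bound, use Lemma~\ref{lem:paths} if $\lg D\ge\lg\beta$, and Lemma~\ref{lem:dense} otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detlb}]
For $n\ge\sqrt D$, Lemma~\ref{lem:paths} gives $\Omega(\lg D)$. For the other term, let $n\ge4Lm(s+2)^m$, and start with a maximum matching on all $n$ vertices.

In phase $j=1,\dots,L-1$, repeatedly choose two components on $2^j$ vertices whose current colorings are identical under some isomorphism. Merge them into a complete bipartite graph in which corresponding vertices lie on opposite sides. This makes $2^j$ disjoint pairs of equally colored vertices adjacent, and so costs at least $2^j$.

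A phase ends with at most $(s+2)^m$ unpaired components on $2^j$ vertices, which we abandon. So at least $n/2$ vertices take part in every phase. The total cost is at least $(L-1)n/4$, while $\OPT\le n/2$.
\end{proof}

\section{Conclusions}\label{sec:conc}

With any constant number $s\ge2$ of special colors, the competitive ratio of bipartite recoloring is $\Theta(\min\{\lg n,\lg D+\lg\beta\})$, with or without randomization, and the maximum degree plays no role. For randomized algorithms the ratio is now known for every $s\ge1$. Two questions about deterministic algorithms remain open.
\begin{itemize}
\item Can the term $\log^*\Delta$ be removed from Theorem~\ref{thm:one}?
\item What is the best ratio when $s$ is so large, relative to $n$, that Theorem~\ref{thm:detlb} does not apply?
\end{itemize}

\end{document}
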